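# Congruence numbers and modular degrees at additive primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agashe, Ribet and Stein conjectured that the congruence number $r_E$ and the modular degree $m_E$ of an optimal elliptic curve of conductor $N$ satisfy $\operatorname{ord}_p(r_E/m_E)\le\frac12\operatorname{ord}_p(N)$. We prove this for every prime $p\ge5$, and for $p=2,3$ when $p^3\nmid N$. For $p\ge5$ we compute the valuation exactly when $E$ has no rational $p$-isogeny. In all remaining cases, and for newforms of any dimension, we prove the inequality up to an absolute additive constant.

## 1. Introduction

Let $f$ be a newform of weight 2 on $\Gamma_0(N)$. Let $J=J_0(N)$, let $\mathbb T\subset\operatorname{End}(J)$ be the Hecke algebra, and let $e_f\in\mathbb T\otimes\mathbb Q$ be the idempotent attached to the Galois orbit of $f$. Let $m_f$ and $r_f$ be the least positive integers such that
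$$m_fe_f\in\operatorname{End}(J),\qquad r_fe_f\in\mathbb T .$$
These are the modular exponent and the congruence exponent of [ARS, §§3–4]. If $f$ corresponds to an optimal elliptic curve $E$, they are its modular degree $m_E$ and its congruence number $r_E$.

**Previous results.** Ribet proved that $m_E\mid r_E$ (see [Za], [ARS]), and Frey and Müller asked whether equality holds. Agashe, Ribet and Stein showed that it can fail. They proved that $\operatorname{ord}_p(r_f/m_f)=0$ if $p^2\nmid N$, and proposed the following on numerical evidence.

**Conjecture** [ARS, Conjecture 2.2]. For every optimal elliptic curve $E$ of conductor $N$ and every prime $p$,
$$\operatorname{ord}_p(r_E/m_E)\le\tfrac12\operatorname{ord}_p(N).$$

For related work on these invariants and multiplicity one, see [Če] and [Ha]. To my knowledge, when $p^2\mid N$ the conjecture was known only for individually computed curves.

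One can bound $r_f/m_f$ by comparing the lattice of integral $q$-expansions with the lattice of Néron differentials. Integral structures of this kind are compared by intersection theory in [DR, VII.3], [Ed], [Co] and [Kl]. That comparison alone cannot prove the conjecture. If $N=p^nM$ with $p\nmid M$, the forms $h(p^nz)$ with $h$ of level $M$ already have denominator $p^n$ in the Néron lattice.

**New results.**

**Theorem A.** *For every newform $f$ and every prime $p$ with $\operatorname{ord}_p(N)=2$, we have $\operatorname{ord}_p(r_f/m_f)\le1$.*

The conductor of an elliptic curve satisfies $\operatorname{ord}_p(N)\le2$ for $p\ge5$. So **the conjecture holds for every elliptic curve at every prime $p\ge5$, and at all primes when $N$ is cube-free.**

**Theorem B.** *Let $p\ge5$, and let $E$ be an optimal elliptic curve with no rational $p$-isogeny. Let $E^\chi$ be its twist by $\chi=\left(\frac{\cdot}{p}\right)$. Then $\operatorname{ord}_p(r_E/m_E)=1$ if*

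- *$E$ has Kodaira type II, III or IV at $p$, or*
- *$E$ has type $\mathrm I_0^*$ at $p$ and $a_p(E^\chi)\not\equiv\pm1\pmod p$.*

*In all other cases $\operatorname{ord}_p(r_E/m_E)=0$.*

For example, the curve 242a has type II at 11, and it has $m_E=16$ and $r_E=176$ [ARS].

**Theorem C.** *For every newform $f$ and every prime $p$,*
$$\operatorname{ord}_p(r_f/m_f)\le\left\lceil\tfrac12\operatorname{ord}_p(N)\right\rceil+\varepsilon_p,$$
*where $\varepsilon_2=7$, $\varepsilon_3=3$ and $\varepsilon_p=1$ for $p\ge5$.*

For elliptic curves, $\operatorname{ord}_2N\le8$ and $\operatorname{ord}_3N\le5$. Hence $r_E/m_E$ always divides $2^{11}3^6\prod_{p\ge5,\ p^2\mid N}p$.

**What is not proved.** I do not prove the sharp inequality at $p=2$ when $8\mid N$, or at $p=3$ when $27\mid N$. In those cases I obtain only Theorem C.

**Method.** The key idea comes from Brunault [Br]. He reads the expansion of $f$ at the cusp $1/d$ from $f(z+1/d)|W_N$, decomposes the translate into twists, and exploits rationality by Galois conjugation. He uses this to prove that a Fourier coefficient is nonzero.

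We apply the same steps to the denominators of an arbitrary integral form. After an Atkin–Lehner involution, the Galois group permutes the pieces of the form supported on residue classes. The expansions at the cusps thus become cyclotomic traces, and this halves the denominators. For Theorem A, a further factor of $p$ comes from the unipotent reduction of the abelian variety attached to $f$.

Theorem B, and only Theorem B, uses the recent theorem of Chi, Liu and Nie that every optimal elliptic curve has Manin constant $\pm1$ [CLN, Theorem 1.1].

## 2. Notation and quoted facts

Write $N=p^nM$ with $p\nmid M$. By [ARS] we may assume $n\ge2$.

Fix a valuation $v$ on $\overline{\mathbb Q}$ with $v(p)=1$. For a modular form or modular function $G$, let $v(G)$ be the infimum of the valuations of its Fourier coefficients. On series with bounded denominators over a number field, $v$ is a valuation. In weight $w$ we put $G|\alpha=(\det\alpha)^{w/2}(cz+e)^{-w}G(\alpha z)$ for $\alpha=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$.

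Let $S=S_2(\Gamma_0(N),\mathbb Q)$ and $L=\{g\in S:v(g)\ge0\}$. We identify $g$ with the differential $g\,dq/q$. A form is *old* if it is a sum of forms $h(z)$ and $h(pz)$ with $h$ of level $N/p$.

A matrix in $\mathrm{SL}_2(\mathbb Z)$, and the cusp it defines, has *type $k$* if its lower left entry $c$ satisfies $\gcd(c,p^n)=p^k$. For $g\in S$ and $\gamma$ of type $k$, put
$$\lambda_k(g)=v(g|\gamma)+\max(n-2k,0).$$
Put $\delta_0=\delta_n=0$, and $\delta_k=\min(k,n-k)-\frac1{p-1}$ for $0<k<n$.

We use four known facts.

**(F1)** [DR, VII.3.12]. If $G$ is a form on $\Gamma(N)$ with coefficients in $\mathbb Q(\zeta_N)$ and $\gamma$ has type $n$, then $v(G|\gamma)=v(G)$.

**(F2)** (Shimura; see [BN].) Let $G$ be a form on $\Gamma(N)$ with rational coefficients, and let $\gamma=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$. Then $G|\gamma$ has coefficients in $\mathbb Q(\zeta_N)$. The automorphism $\sigma_x:\zeta_N\mapsto\zeta_N^x$ sends it to $G|\gamma'$, where $\gamma'\equiv\left(\begin{smallmatrix}a&xb\\x^{-1}c&e\end{smallmatrix}\right)\pmod N$.

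**(F3)** [KM, Ch. 13], [ČNS, §5]. Let $\mathcal X=X_0(N)_{\mathbb Z_p}$, a normal surface, and let $\Omega$ be its relative dualizing sheaf. The special fibre has components $C_0,\dots,C_n$, and the cusps of type $k$ reduce to $C_k$. The multiplicity of $C_k$ is $\phi(p^{\min(k,n-k)})$. Normalize orders along $C_k$ so that $p$ has order 1. Then the order of $g\in S$, as a section of $\Omega$, is
$$\operatorname{ord}_{C_k}(g)=\lambda_k(g)+\delta_k .$$
In particular $\lambda_k(g)$ does not depend on the choice of $\gamma$. This is the computation behind [ČNS, Proposition 5.14]: $\max(n-2k,0)$ is the valuation of the width of the cusp, and $\delta_k$ is the valuation of the different of its field of definition.

**(F4)** (Raynaud; [ČNS, Theorem 6.12].) The surface $\mathcal X$ has rational singularities if $p\ge5$, if $n\le2$, or if $6\mid N$. In these cases $\operatorname{Pic}^0_{\mathcal X/\mathbb Z_p}$ is the identity component of the Néron model $\mathcal J$ of $J$ [BLR, 9.7/1]. Consequently $\operatorname{Lie}\mathcal J=H^1(\mathcal X,\mathcal O)$, and its dual is $H^0(\mathcal X,\Omega)$.

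Let $\mathcal N\subset S\otimes\mathbb Q_p$ be the cotangent lattice of $\mathcal J$. For every $N$, it is stable under $\operatorname{End}(J)$ and contained in $L\otimes\mathbb Z_p$ [Ed, §2]. Put
$$t=m_fe_f\in\operatorname{End}(J).$$
Note that $t$ kills old forms.

**Lemma 1.** *If $p^s\,tL\subset\mathcal N$, then $\operatorname{ord}_p(r_f/m_f)\le s$.*

*Proof.* The pairing $(T,g)\mapsto a_1(Tg)$ between $\mathbb T\otimes\mathbb Z_{(p)}$ and $L$ is perfect. The hypothesis gives $a_1(p^stg)\in\mathbb Z_{(p)}$ for all $g\in L$. Hence $p^sm_fe_f\in\mathbb T\otimes\mathbb Z_{(p)}$. ∎

## 3. Denominators at the cusps

We start with an a priori bound in the spirit of [DR, VII.3.20]. The strictness of the inequality will matter.

**Lemma 2.** *Let $G\in S_2(\Gamma(N))$ have rational coefficients and $v(G)\ge0$. If $\gamma$ has type $k<n$, then*
$$v(G|\gamma)>-2(n-k)-\tfrac2{p-1}.$$

*Proof.* For $0\le i\le n$ and $j=\min(i,k)$, we have
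$$\Delta(p^iz)|\gamma=p^{-12(i-j)}\Delta(p^{2j-i}z+y)\quad\text{for some }y\in\mathbb Q. \tag{1}$$
Put
$$u=\frac{\Delta(p^{n-1}z)}{\Delta(p^nz)},\qquad H=\frac{\Delta(p^nz)^p}{\Delta(p^{n-1}z)},\qquad F=\frac{G^{6(p-1)}}{H}.$$
Then $u$ and $F$ are functions on $X(N)_{\mathbb C}$. By (1), the zeros of $u$ are the cusps of type $<n$. Its poles are the cusps of type $n$. The form $H$ vanishes only at cusps of type $n$.

So $F$ has poles only at poles of $u$. Since $G$ is cuspidal, $F$ vanishes at every zero of $u$. The characteristic polynomial of $F$ over $\mathbb C(u)$ therefore gives an equation
$$F^R+c_1(u)F^{R-1}+\dots+c_R(u)=0,\qquad c_i\in u\,\mathbb C[u]. \tag{2}$$

Let $O$ be the valuation ring of $v$ in $\mathbb Q(\zeta_N)$. At each cusp of type $n$, the expansions of $u$ and $H$ are integral with leading coefficient 1. By (F1), the expansion of $F$ there lies in $O((q^{1/N}))$. This ring is free over $O((1/u))$, with a basis of powers of $q^{1/N}$ that is also a basis of $\mathbb C((q^{1/N}))$ over $\mathbb C((1/u))$.

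The characteristic polynomial of $F$ is the product of the local characteristic polynomials at these cusps. So its coefficients lie in $O((1/u))$, and $c_i\in u\,O[u]$.

Now apply $\gamma$ to (2). By (1), $v(u|\gamma)=12>0$, so $v(F|\gamma)>0$. Also by (1), $v(H|\gamma)=-12\bigl((p-1)(n-k)+1\bigr)$. Dividing by $6(p-1)$ gives the claim. ∎

Next we adapt Brunault's construction. Put $\mu=\lfloor n/2\rfloor$ and $d=p^\mu$. Choose $\gamma_0\in\mathrm{SL}_2(\mathbb Z)$ with
$$\gamma_0\equiv\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\pmod{p^n},\qquad\gamma_0\equiv1\pmod M.$$
Then $W=\gamma_0\operatorname{diag}(p^n,1)$ induces the Atkin–Lehner involution at $p$. For $g\in L$ and $i\in\mathbb Z/d\mathbb Z$, define
$$g_i=\sum_{j\equiv i\ (d)}a_j(g)q^j,\qquad G_i=g_i|W .$$

**Lemma 3.** *For $g\in L$ the following hold.*

1. $v(G_i)>-n-\frac2{p-1}$.
2. $\sigma_x(G_i)=G_{ix^2}$ *for all* $x\in(\mathbb Z/N\mathbb Z)^\times$.
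3. $\lambda_k(g)=v\bigl(\sum_i\zeta_{p^k}^{\,i}G_i\bigr)$ *for* $0\le k\le\mu$.

*Proof.* We have $g_i=d^{-1}\sum_{w\bmod d}\zeta_d^{-iw}g(z+w/d)$. Let $\beta=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)\in\Gamma_0(N)$. Since $d^2\mid c$ and $ae\equiv1\pmod d$,
$$\left(\begin{smallmatrix}1&w/d\\0&1\end{smallmatrix}\right)\beta\left(\begin{smallmatrix}1&-we^2/d\\0&1\end{smallmatrix}\right)\in\Gamma_0(N).$$
Hence $g_i|\beta=g_{ia^2}$. In particular $g_i\in S_2(\Gamma_1(N))$.

Since $G_i(z)=p^n(g_i|\gamma_0)(p^nz)$, part 1 follows from Lemma 2.

By (F2), $\sigma_x(g_i|\gamma_0)=g_i|\beta\gamma_0$, where $\beta\equiv\operatorname{diag}(x,x^{-1})\pmod{p^n}$ and $\beta\equiv1\pmod M$. This proves part 2.

The sum in part 3 is $g(z+p^{-k})|W$. Comparing first columns shows that
$$\left(\begin{smallmatrix}1&p^{-k}\\0&1\end{smallmatrix}\right)W=\gamma\left(\begin{smallmatrix}p^{n-k}&y\\0&p^k\end{smallmatrix}\right)$$
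with $y\in\mathbb Q$ and $\gamma\in\mathrm{SL}_2(\mathbb Z)$ of type $k$. The valuation of the sum is therefore $v(g|\gamma)+n-2k$. ∎

## 4. Proof of Theorem C

Let $g\in L$. The form $\sum_{p\mid j}a_j(g)q^j=(U_pg)(pz)$ lies in $L$. It is old, because $U_p$ lowers the level when $p^2\mid N$. Subtracting it does not change $tg$, so we may assume that $g_i=0$ whenever $p\mid i$.

Put $b=\lceil n/2\rceil=n-\mu$. We claim that for all $k$,
$$\operatorname{ord}_{C_k}(g)\ge-s,\qquad s=\begin{cases}b+1&p\ge5,\\ b+2&p=3,\\ b+5&p=2.\end{cases}\tag{3}$$

*The case $k>\mu$.* The claim is clear for $k=n$. For $\mu<k<n$, Lemma 2 and (F3) give
$$\operatorname{ord}_{C_k}(g)>-(n-k)-\tfrac3{p-1}\ge-s.$$

*The case $k\le\mu$, $p$ odd.* Put $\kappa=\max(k,1)$. By Lemma 3(2), each $G_i$ has coefficients in $\mathbb Q(\zeta_d)$. The group $\operatorname{Gal}(\mathbb Q(\zeta_d)/\mathbb Q(\zeta_{p^\kappa}))$ has odd order, so it acts freely on $(\mathbb Z/d\mathbb Z)^\times$ by $i\mapsto ix^2$. This action preserves $i\bmod p^k$. Thus
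$$\sum_i\zeta_{p^k}^{\,i}G_i=\sum_{\text{orbits }[i]}\zeta_{p^k}^{\,i}\operatorname{Tr}_{\mathbb Q(\zeta_d)/\mathbb Q(\zeta_{p^\kappa})}(G_i).$$
The trace maps $\mathbb Z_{(p)}[\zeta_d]$ into $p^{\mu-\kappa}\mathbb Z_{(p)}[\zeta_{p^\kappa}]$. By Lemma 3(1), the series $p^n(1-\zeta_p)^2G_i$ is integral. Therefore
$$\lambda_k(g)\ge\mu-\kappa-n-\tfrac2{p-1}.$$
For $k\ge1$ this gives $\operatorname{ord}_{C_k}(g)\ge-b-\frac3{p-1}$. For $k=0$ it gives $\operatorname{ord}_{C_0}(g)\ge-b-1-\frac2{p-1}$, and this order is an integer. In both cases (3) follows.

*The case $k\le\mu$, $p=2$.* Put $\kappa=\max(k,2)$. We show that
$$\lambda_k(g)\ge(\mu-1-\kappa)-n-2 .$$
If $\mu-1\le\kappa$, this follows from parts 1 and 3 of Lemma 3. Otherwise the $G_i$ have coefficients in $\mathbb Q(\zeta_{d/2})$. The group $\operatorname{Gal}(\mathbb Q(\zeta_{d/2})/\mathbb Q(\zeta_{2^\kappa}))$ acts freely on $(\mathbb Z/d\mathbb Z)^\times$ by $i\mapsto ix^2$, so the same trace argument applies. Since $\delta_k\ge\kappa-2$, we obtain (3).

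If $p\ge5$, then (3) and (F4) give $p^sg\in\mathcal N$.

If $p\le3$, put $\ell=5-p$ and regard $g$ as a form of level $\operatorname{lcm}(N,\ell)$. The numbers $\lambda_k(g)$ do not change, and (F4) applies at this level. So $p^sg$ is a Néron differential there. The trace to level $N$ is induced by a homomorphism of Jacobians, so it preserves Néron differentials. It multiplies $g$ by $1$ or $\ell+1$. Hence $(\ell+1)p^sg\in\mathcal N$.

In every case $p^{b+\varepsilon_p}g\in\mathcal N$. Now apply $t$ and use Lemma 1. ∎

## 5. Proof of Theorem A

From now on $n=2$, so $d=p$. Put $Y=X_0(M)_{\mathbb F_p}$.

### 5.1. Unipotent reduction removes simple poles

**Proposition 4.** *If $g\in L$ satisfies $\lambda_0(g)\ge-2$ and $\lambda_1(g)\ge-2$, then $p\,tg\in\mathcal N$.*

*Proof.* Let $D$ be the reduced curve $C_0\cup C_1$, with ideal sheaf $\mathcal I$, and put $\eta=pg$. By (F3), the orders of $\eta$ along $C_0$, $C_1$, $C_2$ are at least $-1$, $-\frac1{p-1}$, $1$. The multiplicities of $C_0$ and $C_1$ are $1$ and $p-1$. So $\eta$ has at most simple poles along $D$, and no other poles. As $\Omega$ is reflexive, $\eta$ defines a map $\mathcal I\to\Omega$.

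We check that $D$ is nodal. Let $\mathrm{Fr}$ and $V$ denote Frobenius and Verschiebung. By [KM, Ch. 13], $C_0$ and $C_1$ are the images of $Y$ under
$$\mathcal E\mapsto(\mathcal E^{(p^2)},\ker V^2),\qquad \mathcal E\mapsto(\mathcal E,\mathcal E[p]),$$
where we suppress the level $M$ structure. Compose these with the map $\mathcal X_{\mathbb F_p}\to Y\times Y$ that records the source and target of the $p^2$-isogeny. The composites are $y\mapsto(\mathrm{Fr}^2y,y)$ and $y\mapsto(y,y)$. They are closed immersions with tangent directions $(0,1)$ and $(1,1)$. Hence $C_0$ and $C_1$ are smooth and meet transversally. It follows that $\operatorname{Pic}^0_D$ is semiabelian.

The endomorphism $t$ factors through the abelian variety $A_f$ attached to $f$. Since $p^2\mid N$, all conjugates of $f$ have trivial Euler factor at $p$. By [Ca], the prime-to-$p$ Tate modules of $A_f$ have no inertia invariants at $p$. So the identity component of the special fibre of its Néron model is unipotent.

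A smooth connected unipotent group has no nonzero homomorphism to a semiabelian variety. Using (F4), we conclude that the composite
$$\operatorname{Pic}^0_{\mathcal X_{\mathbb F_p}}\xrightarrow{\ t\ }\operatorname{Pic}^0_{\mathcal X_{\mathbb F_p}}\longrightarrow\operatorname{Pic}^0_D$$
is zero.

Pass to Lie algebras. For each $\xi\in H^1(\mathcal X,\mathcal O)$, the class $t\xi$ restricts to zero on $D$, so it lifts to $H^1(\mathcal X,\mathcal I)$. Its Serre pairing with $\eta$ is computed by
$$H^1(\mathcal X,\mathcal I)\xrightarrow{\ \eta\ }H^1(\mathcal X,\Omega)\longrightarrow\mathbb Z_p .$$
Thus $\langle\xi,t\eta\rangle=\langle t\xi,\eta\rangle\in\mathbb Z_p$ for all $\xi\in\operatorname{Lie}\mathcal J$. This means that $t\eta\in\mathcal N$. ∎

### 5.2. Odd $p$

Let $g\in L$. By Lemma 3(2), each $G_i$ is fixed by $\sigma_x$ whenever $x\equiv\pm1\pmod p$. So its coefficients lie in the real subfield of $\mathbb Q(\zeta_p)$, whose value group is $\frac2{p-1}\mathbb Z$. The strict inequality $v(G_i)>-2-\frac2{p-1}$ therefore improves to
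$$v(G_i)\ge-2. \tag{4}$$
By Lemma 3(3), $\lambda_0(g)\ge-2$ and $\lambda_1(g)\ge-2$. Proposition 4 and Lemma 1 now prove Theorem A for odd $p$.

### 5.3. Leading terms at the cusp 0

The next lemma is needed for $p=2$ and for Theorem B. Weight one forms enter at $p=2$ as they do in [Ed, §2].

**Lemma 5.** *Let $g\in L$.*

1. *If $p\ge5$, there is $h\in S_2(\Gamma_0(M),\mathbb Z_{(p)})$ with $h\equiv p^2g|W\pmod p$.*
2. *If $p=2$ and $M>1$, then $8g|W$ is integral. There are $h_1,h_2\in S_2(\Gamma_0(M),\mathbb Z_{(2)})$ with $h_1\equiv8g|W$ and $h_2(z)\equiv h_1(2z)\pmod2$.*

*Proof.* Put $s=2$ in case 1 and $s=3$ in case 2. Then $v(G_i)\ge-s$. For $p\ge5$ this is (4). For $p=2$ it follows from Lemma 3, since the $G_i$ are then rational. Hence $\lambda_0(g),\lambda_1(g)\ge-s$.

Put $G=p^sg|W$. The involution $W$ exchanges $C_k$ and $C_{2-k}$, so $\lambda_k(G)=s+\lambda_{2-k}(g)$. Thus $v(G|\gamma)\ge0$ for all $\gamma$, and $v(G|\gamma)\ge s-2$ for $\gamma$ of type 0.

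By the $q$-expansion principle [DR, VII.3.9–3.10], $G$ extends to a section of $\omega^{\otimes2}$ on the $\Gamma_0(N)$ moduli stack over $\mathbb Z_{(p)}$. Evaluate it in characteristic $p$ on $(\mathcal E,\ker\mathrm{Fr}^2)$. This gives a Katz cusp form $\varphi$ of weight 2 on $\Gamma_0(M)$ over $\mathbb F_p$, with expansion $G\bmod p$.

When $p=2$, the section $G$ vanishes along $C_0$, which contains every supersingular point. So in that case $\varphi=A\psi$, where $A$ is the Hasse invariant and $\psi$ is a Katz cusp form of weight 1.

Let $Y'\to Y_{\overline{\mathbb F}_p}$ be the connected cover obtained by adding full level 3 structure. Its Galois group is $A_4$. A Katz cusp form of weight 2 is an invariant regular differential on $Y'$. It descends to a rational differential on $Y$, which is regular wherever the cover is tame. Regular differentials on $Y$ lift to $S_2(\Gamma_0(M),\mathbb Z_{(p)})$, because $X_0(M)$ is smooth over $\mathbb Z_{(p)}$. This proves part 1.

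Let $p=2$. The forms $A\psi$ and $\psi^2$ have weight 2, and their expansions are $\varphi(q)$ and $\varphi(q^2)$. It remains to check that both are regular on $Y$ at the wildly ramified points.

These points are supersingular. The subgroup $Q_8$ of the automorphism group of the supersingular curve acts faithfully on the $\ell$-torsion for each odd prime $\ell$. Being a nonabelian 2-group, it preserves no line there. Since $M>1$, every wild inertia group therefore has order 2.

Apply the Hurwitz formula to $X(3)\to X(1)$ over $\overline{\mathbb F}_2$. The total different has degree 22, and the cusps contribute 8. So the different exponent at the supersingular point is $14=11+3$, and the second ramification group is trivial. The map $Y'\to X(3)$ is étale there. Hence each wild point of $Y'\to Y$ has ramification index 2 and different exponent 2.

A differential of order $j$ at such a point of $Y$ thus pulls back to one of order $2j+2$. It is regular exactly when its pullback vanishes. Now $A\psi$ vanishes at the point, so its order is at least 2. Since $A$ has a simple zero, $\psi$ vanishes there, and so does $\psi^2$. This proves part 2. ∎

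### 5.4. The prime 2

There is no newform of level 4, so $M>1$. Given $g\in L$, take $h_1,h_2$ from Lemma 5 and put
$$o=\tfrac12\bigl(h_1(4z)-h_2(2z)\bigr).$$
This is an old form in $L$. For $h$ of level $M$, we have $h(p^2z)|W=p^{-2}h(z)$ and $h(pz)|W=h(pz)$. Hence
$$8\,o|W=h_1(z)-4h_2(2z)\equiv8\,g|W\pmod2 .$$

Replace $g$ by $g-o$, which does not change $tg$. Then $\lambda_0(g)=v(G_0+G_1)\ge-2$. We still have $v(G_1)\ge-3$, so also
$$\lambda_1(g)=v\bigl((G_0+G_1)-2G_1\bigr)\ge-2.$$
Proposition 4 and Lemma 1 finish the proof of Theorem A. ∎

## 6. Proof of Theorem B

We may assume that $E$ has additive reduction at $p$, so $n=2$. Let $f$ be its newform, and put $\rho(E)=\operatorname{ord}_p(r_E/m_E)$. By Theorem A, $\rho(E)\in\{0,1\}$. We write $x\sim y$ if $x$ and $y$ agree up to a factor in $\mathbb Z_{(p)}^\times$.

Let $\operatorname{vol}(E)$ be the covolume of the Néron period lattice. Using the unnormalized Petersson product, define
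$$P_E(g)=4\pi^2\langle g,f\rangle_{\Gamma_0(N)}/\operatorname{vol}(E).$$
The Manin constant is $\pm1$ [CLN], so $P_E(f)=m_E$. Hence $tg=P_E(g)f$. By the duality used in Lemma 1,
$$P_E(L)=p^{-\rho(E)}\mathbb Z_{(p)} .$$

The twisting operator $g\mapsto g_\chi=\sum_j\chi(j)a_j(g)q^j$ preserves $L$. It equals $\tau(\chi)^{-1}\sum_{w\bmod p}\chi(w)g(z+w/p)$, where $\tau(\chi)$ is the Gauss sum. This formula shows that it is self-adjoint.

Let $E'$ be the optimal curve isogenous to $E^\chi$, with newform $f'$ and conductor $N'$. Then $f=f'_\chi$. Since $E$ has no rational $p$-isogeny, the isogeny between $E'$ and $E^\chi$ can be taken of degree prime to $p$. So $\operatorname{vol}(E')\sim\operatorname{vol}(E^\chi)$.

Twisting multiplies the minimal discriminant by $p^6$ for types II, III and IV. It multiplies it by $p^{-6}$ for the starred types. Thus
$$\operatorname{vol}(E')\sim p^{-1}\operatorname{vol}(E)\ \text{ for types II, III, IV},\qquad \operatorname{vol}(E')\sim p\operatorname{vol}(E)\ \text{ otherwise}. \tag{5}$$

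### 6.1. Types II, III, IV and II*, III*, IV*

Here $N'=N$ and $f'=f_\chi$. Self-adjointness gives $\langle g_\chi,f'\rangle=\langle g,f\rangle$ for all $g$, and $\langle f',f'\rangle=\langle f,f\rangle$. So the coefficient of $f'$ in $g_\chi$ equals the coefficient of $f$ in $g$. The same holds with $f$ and $f'$ exchanged. Hence $r_E\sim r_{E'}$.

By (5), $m_{E'}\sim p\,m_E$ for types II, III and IV, so $\rho(E)=\rho(E')+1$. For the other three types, $\rho(E)=\rho(E')-1$. Both $\rho(E)$ and $\rho(E')$ lie in $\{0,1\}$, so the theorem follows for these six types.

### 6.2. Type $\mathrm I_\nu^*$: the cases with $\rho(E)=0$

Here $N'=M$ if $\nu=0$, and $N'=pM$ if $\nu>0$. Put $a=a_p(f')$, and let $\operatorname{Tr}$ be the trace from level $N$ to level $N'$. By (5) and self-adjointness,
$$P_E(g)\sim p\,P_{E'}(\operatorname{Tr}g_\chi). \tag{6}$$
Since $p^2\nmid N'$, we have $\rho(E')=0$. So $P_{E'}$ is $p$-integral on $p$-integral forms.

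Let $g\in L$. By Lemma 5(1), we can write $g_\chi=h(p^2z)+g^\flat$, where $h$ is $p$-integral of level $M$, $g^\flat\in L$ and $\lambda_0(g^\flat)\ge-1$. Apply Lemma 3(3) to $g^\flat$. By (4), the sums for $k=0$ and $k=1$ differ by a series of valuation $>-2$. Hence $\lambda_1(g^\flat)>-2$.

The cosets in $\Gamma_0(N)\backslash\Gamma_0(N')$ are represented by:

- the identity;
- $p-1$ matrices of type 1;
- if $N'=M$, the matrices $\gamma_0\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$ for $0\le j<p^2$.

The last family contributes $p^2$ times a subseries of $g^\flat|\gamma_0$. This contribution has valuation at least $\lambda_0(g^\flat)$. So $v(\operatorname{Tr}g^\flat)>-2$. The trace has rational coefficients, and therefore $v(\operatorname{Tr}g^\flat)\ge-1$. Thus $g^\flat$ contributes an element of $\mathbb Z_{(p)}$ to (6).

If $\nu>0$, then $h(p^2z)$ is orthogonal to $f'$ and contributes nothing. If $\nu=0$, then
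$$\operatorname{Tr}h(z)=p(p+1)h,\qquad\operatorname{Tr}h(pz)=T_ph,\qquad\operatorname{Tr}h(p^2z)=p^{-2}(T_p^2-p-1)h. \tag{7}$$
So $h(p^2z)$ contributes $p^{-1}(a^2-p-1)P_{E'}(h)$. We conclude that $\rho(E)=0$ if $\nu>0$ or $a^2\equiv1\pmod p$.

### 6.3. Type $\mathrm I_0^*$ with $a^2\not\equiv1\pmod p$

We have $f_\chi=f'(z)-af'(pz)+pf'(p^2z)$. By (6) and (7),
$$m_E\sim(p-1)\bigl((p+1)^2-a^2\bigr)m_{E'}\sim m_{E'} .$$
It therefore suffices to prove that $p\,m_{E'}\mid r_E$.

Write $r_Ee_f=\sum_jc_jT_j$ with $c_j\in\mathbb Z$, and put $T'=\sum_j\chi(j)c_jT_j$. For every form $g$ of level $N$,
$$a_1(T'g)=r_E\,a_1(e_fg_\chi).$$
This functional takes the value $r_E$ at $f'$. It vanishes on every eigenspace of the operators $T_\ell$ with $\ell\nmid N$, other than the eigenspace of $f'$. Since $a_j(T'g)=a_1(T'T_jg)$, two conclusions follow:

- $T'$ acts as $r_Ee_{f'}$ on $S_2(\Gamma_0(M))$;
- $T'$ kills the $p$-new subspace of $S_2(\Gamma_0(N))$.

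Let $\Theta$ be the cuspidal representation of $\mathrm{PGL}_2(\mathbb F_p)$ attached to the $(p-1)$st power of the Teichmüller character of $\mathbb F_{p^2}^\times$. Comparing Brauer characters shows that its reduction has constituents $\mathbf 1$ and $\operatorname{Sym}^{p-3}\otimes\det$. So, over a finite extension of $\mathbb Z_p$ with residue field $\mathbb F$, it has a stable lattice $\Lambda$ that surjects onto the trivial module $\mathbb F$. One may take for $\Lambda$ a nonzero image of the projective cover of $\mathbb F$.

The group $\Gamma_0(M)$ has a free subgroup of index prime to $p$. Its $H^2$ with coefficients in any $\mathbb Z_p$-module therefore vanishes. Hence
$$H^1(\Gamma_0(M),\Lambda)\longrightarrow H^1(\Gamma_0(M),\mathbb F)$$
is surjective. This map commutes with the $T_j$ for $p\nmid j$.

Only supercuspidal representations of conductor $p^2$ contain $\Theta$. So by Eichler–Shimura, the rational cohomology with coefficients in $\Theta$ is a sum of Hecke modules that occur in the $p$-new subspace of level $N$. Thus $T'$ maps $H^1(\Gamma_0(M),\Lambda)$ into its torsion submodule.

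Torsion classes come from invariants of $\Lambda\otimes\mathbb Q_p/\mathbb Z_p$, so they are inflated from $\mathrm{SL}_2(\mathbb F_p)$. That group is perfect, so these classes map to zero in $H^1(\Gamma_0(M),\mathbb F)$.

It follows that $T'$ kills $H^1(\Gamma_0(M),\mathbb F)$, and hence also its subspace $H^1(X_0(M)(\mathbb C),\mathbb F)$. So $r_Ee_{f'}$ is divisible by $p$ in $\operatorname{End}(J_0(M))$. This says that $p\,m_{E'}\mid r_E$. ∎
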